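\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zee}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{How many summands does an automatic basis need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell, Hare, and Shallit proved that if an asymptotic additive basis is accepted in base $k$ by an automaton with $m$ states, then every integer $x\ge M$ is a sum of at most $N$ of its elements, where $N\le 5k^{16m+3}$ and $M\le 3k^{16m+5}$. We determine the best possible $N$ and $M$ exactly, for every $k\ge2$ when $m\ge 10$, and for all but finitely many pairs $(k,m)$ with $m\ge4$. The two optimal values can be used simultaneously, and they are asymptotic to $k^{2m-3}$ and $k^{3m-3}$. For bases that contain $1$, we show that the largest possible order is $\Theta(k^{m-1})$.
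\end{abstract}

\maketitle

\section{Introduction}

A set $S$ of positive integers is an \emph{additive basis of order $N$} if $N$ summands from $S$ are enough to represent each positive integer, and an \emph{asymptotic additive basis of order $N$} if they are enough from some point $M$ on. Once a set is known to be a basis, attention turns to the least admissible $N$ and $M$. This has been the history of Waring's problem since Hilbert; see \cite{Nat1}.

A set is \emph{$k$-automatic} if a finite automaton can recognize its members from their base-$k$ digits \cite{AS}. It is \emph{sparse} if it has $O((\log x)^d)$ elements up to $x$, for some $d$. Bell, Hare, and Shallit \cite{BHS} showed that a $k$-automatic set $S$ is an asymptotic basis precisely when it is non-sparse and $\gcd(S)=1$. Their result is quantitative: for a deterministic finite automaton (DFA) with $m$ states, \cite[Theorem 4.1]{BHS} gives
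\[
N\le 5k^{16m+3}\qquad\text{and}\qquad M\le 3k^{16m+5}.
\]
In the other direction, they exhibit a set that needs at least $k^{m-2}$ summands \cite[Remark 4.3]{BHS}. Automata have since been used to find the exact orders of many particular bases \cite{BLS,Kur,RSS}, and Shallit \cite{Sha} has computed Frobenius numbers attached to particular automatic sets. We know of no improvement to the general bounds, either upper or lower.

In this paper we find the optimal $N$ and $M$. Fix $k\ge2$. For $n\ge2$, let $c_n$ be the largest integer less than $k$ that is coprime to $k^{n-1}-1$, and let $A_n$ be the largest integer less than $k^n$ that is coprime to $k(k-1)$. Put $A_n'=(k^n+1)A_n-(k-1)k^{n-1}$ and
\begin{align*}
N_k(n)&=k^{n-1}(k^n-k+c_n)+(k-1)n-1,\\
M_k(n)&=(A_n-1)(A_n'-1).
\end{align*}
Since $c_n\ge1$ and $A_n\ge k^n-k+1>(k-1)k^{n-1}$, we have $A'_n>k^nA_n$ and
\begin{equation}\label{eq:size}
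N_k(n)>k^{2n-1}-k^n,\qquad M_k(n)\ge k^n(k^n-k)^2.
\end{equation}
Thus $N_k(n)\sim k^{2n-1}$ and $M_k(n)\sim k^{3n}$ as $k^{n-1}\to\infty$. As in \cite{BHS}, automata read the least significant digit first. Our first main result is as follows.

\begin{theorem}\label{thm:exact}
Let $k\ge2$ and $m\ge4$ satisfy $k^{m-2}\ge20m$. Let $\mathcal S$ be the family of non-sparse sets of positive integers with gcd $1$ that are accepted in base $k$ by a DFA with at most $m$ states. Put $N=N_k(m-1)$ and $M=M_k(m-1)$. Then for every $S\in\mathcal S$, every integer $x\ge M$ is a sum of at most $N$ elements of $S$. Neither constant can be lowered:
\begin{enumerate}
\item for exactly one $S\in\mathcal S$, infinitely many integers need $N$ summands;
\item for some $S\in\mathcal S$, the integer $M-1$ is not a sum of elements of $S$ at all.
\end{enumerate}
\end{theorem}

The hypothesis holds for every $k$ when $m\ge10$, and it excludes only finitely many pairs with $m\ge4$. In base $2$ the optimal constants are
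\[
N=2^{m-2}(2^{m-1}-1)+m-2,\qquad M=(2^{m-1}-2)(4^{m-1}-2^{m-2}-2).
\]
The formula for $N$ is also correct for $m=3$ and $k\ge60$ (Remark~\ref{rem:three}). We have not determined the exact constants for the excluded pairs. Our second main result covers them up to absolute constant factors, and it also treats additive bases.

\begin{theorem}\label{thm:all}
Let $k\ge2$ and $m\ge3$, and let $S$ be a non-sparse set with $\gcd(S)=1$ that is accepted in base $k$ by a DFA with at most $m$ states. Then every integer $x\ge5k^{3m-3}$ is a sum of at most $24k^{2m-3}$ elements of $S$. If $1\in S$, then every positive integer is a sum of at most $20k^{m-1}$ elements of $S$. For all such $k$ and $m$, each of these three bounds is optimal up to an absolute constant factor.
\end{theorem}

We keep the plan of \cite{BHS}, which is to show that a bounded sumset of $S$ has bounded gaps and then to fill the gaps. The first step turns out to need only $O(k^m)$ summands. The main cost is a congruence obstruction: an $m$-state set can lie in a single residue class whose modulus is close to $k^{2m-3}$. We obtain the exact answer by classifying the automata that come near this extreme.

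Section~\ref{sec:basics} fixes our conventions and collects four lemmas. In Section~\ref{sec:ladders} we reduce the problem to representing small multiples of one element. In Section~\ref{sec:nfa} we prove sharp bounds for nondeterministic automata, and in Section~\ref{sec:main} we deduce the two theorems above. The extremal sets are presented in Section~\ref{sec:exam}.

\section{Basics}\label{sec:basics}

We write words over $\{0,1,\ldots,k-1\}$ in the order in which they are read. So the value of $w=w_0w_1\cdots w_{\ell-1}$ is $[w]=\sum w_ik^i$, and $[uv]=[u]+k^{|u|}[v]$, where $|u|$ is the length of $u$. A word is \emph{canonical} if it is nonempty and its last digit is not $0$.

A DFA has a total transition function, so a dead state counts as a state. A nondeterministic finite automaton (NFA) may have several initial states, and each transition is labeled by one digit. An automaton \emph{accepts the set} $S$ if
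\[
S=\{[w]: w\text{ is canonical and accepted}\}.
\]
Nothing is required of the other words; this agrees with the state count in \cite[Remark 4.3]{BHS}. Other conventions are discussed in Remark~\ref{rem:conv}. We leave $0$ out of $S$, since it has no effect on sums of at most $N$ terms.

A word is \emph{accepted from} a state $q$ if it labels a path from $q$ to a final state. A \emph{loop} at $q$ is a nonempty word that labels a path from $q$ to $q$. Suppose there are $n$ states. By cutting out loops, we see that a reachable state is reached by a word of length less than $n$. Likewise, if some canonical word is accepted from $q$, then so is a canonical word of length at most $n$.

We let $\gen S$ be the set of finite sums of elements of $S$, including $0$. For $x\in\gen S$ we let $\lambda(x)$ be the least number of terms in such a sum. An upper bound on $\lambda(x)$ includes the assertion that $x\in\gen S$. We use Sylvester's classical theorem that, for coprime $a,s\ge2$, the largest integer outside $\gen{a,s}$ is $(a-1)(s-1)-1$.

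Our first lemma sharpens \cite[Lemma 4.5]{BHS}.

\begin{lemma}\label{lem:gcd}
Let $S$ be accepted by an NFA with $n$ states.
\begin{itemize}
\item[(a)] Suppose that $u$ and $u'$ lead from initial states to a state $q$, and that the canonical words $v$ and $v'$ are accepted from $q$. If $|u'|<|u|$ and $|v'|<|v|$, then $[uv]$ is an integer linear combination of elements of $S$ with fewer digits.
\item[(b)] The elements of $S$ less than $k^{2n}$ have the same gcd as $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the identity $[uv]=[uv']+k^{|u|-|u'|}([u'v]-[u'v'])$. Every accepted canonical word of length greater than $2n$ can be written as $uv$ with $|u|=n$ and $|v|>n$, and then (a) applies. Part (b) follows by induction on the length.
\end{proof}

The next lemma is a form of \cite[Lemma 2.4]{BHS}. We include a proof suited to our conventions. Recall that two nonempty words commute exactly when they are powers of the same primitive word \cite[Section 1.3]{Lot}.

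\begin{lemma}\label{lem:loops}
Let $S$ be non-sparse and accepted by an NFA with $n$ states. Then there are words $u,v,\alpha,\beta$, with $v$ canonical and $\alpha\beta\ne\beta\alpha$, such that all words in $u\{\alpha,\beta\}^*v$ are accepted and
\[
|u|<n,\qquad |v|\le n,\qquad |\alpha|\le n,\qquad |\beta|<2n.
\]
\end{lemma}

\begin{proof}
Let $Q'$ be the set of reachable states from which some canonical word is accepted. Suppose that for each $q\in Q'$ all loops at $q$ commute. Then each $q\in Q'$ has at most one loop of each length. An accepting path of a canonical word stays in $Q'$ until its last transition. Follow it to the last visit of its first state before that transition, take one more step, and repeat. This splits the word into at most $n$ loops and at most $n$ single digits. So $O(\ell^n)$ canonical words of length at most $\ell$ are accepted, and $S$ is sparse.

Hence some $q\in Q'$ has two loops that do not commute. Choose $u$ leading to $q$ and a canonical $v$ accepted from $q$, both as short as possible. Let $\alpha$ be a shortest loop at $q$, and let $z$ be the primitive word of which it is a power. It remains to find a loop at $q$ of length less than $2n$ that is not in $z^*$. Suppose there is none.

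For each state $r$ in the strongly connected component of $q$, choose words $y_r$ and $y'_r$ of length less than $n$ that lead from $q$ to $r$ and from $r$ to $q$, with $y_q$ empty. If a transition $r\to r'$ in this component has label $b$, then $y_rby'_{r'}$ and $y_{r'}y'_{r'}$ lie in $z^*$. Therefore $|y_{r'}|\equiv|y_r|+1\pmod{|z|}$, and $b$ is the digit of $zzz\cdots$ in position $|y_r|$. By induction along a path, every loop at $q$ lies in $z^*$. This is a contradiction.
\end{proof}

We also need a standard consequence of Kneser's theorem. The use of that theorem in the Frobenius problem goes back to Erd\H{o}s and Graham \cite{EG}.

\begin{lemma}\label{lem:kneser}
Let $P$ generate a finite abelian group $\Gamma$, with $0\in P$. If $h\ge2|\Gamma|/|P|-1$ is an integer, then every element of $\Gamma$ is a sum of exactly $h$ elements of $P$. In particular, fewer than $|\Gamma|$ nonzero terms always suffice, and fewer than $2|\Gamma|/3$ suffice if $|P|\ge3$.
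\end{lemma}

\begin{proof}
Let $hP$ be the $h$-fold sumset and let $\Lambda$ be its stabilizer. Kneser's theorem \cite[Chapter 4]{Nat2} says that $|hP|\ge h|P+\Lambda|-(h-1)|\Lambda|$. If $hP\ne\Gamma$, then $\Lambda\neq\Gamma$, and so $P$ meets $j\ge2$ cosets of $\Lambda$. Since $(h-1)(j-2)\ge0$, we get
\[
|\Gamma|\ge|hP|+|\Lambda|\ge(h(j-1)+2)|\Lambda|>\tfrac12(h+1)j|\Lambda|\ge\tfrac12(h+1)|P|,
\]
contrary to the hypothesis.
\end{proof}

Finally, we record the cost of the greedy algorithm.

\begin{lemma}\label{lem:greedy}
Let $R\ge1$ and $j\ge0$ be integers, and let $t_1<t_2<\cdots$ be positive integers with $t_{i+1}\le(R+1)t_i$. Let $Y\ge t_1$ and $0\le x\le(R+1)^jY$. Then there is a sum $\sigma$ of at most $(j+1)R$ terms $t_i$, repetitions allowed, with $0\le x-\sigma<Y$.
\end{lemma}

\begin{proof}
Start with the remainder $z=x$. While $z\ge Y$, choose $i$ with $t_i\le z<t_{i+1}$ and subtract $q=\lfloor z/t_i\rfloor$ copies of $t_i$. Then $1\le q\le R$, and the new remainder is less than $z/(q+1)\le z(R+1)^{-q/R}$, by Bernoulli's inequality. Before the last round the remainder is still at least $Y$, so at most $jR$ terms have been used. The last round uses at most $R$ more.
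\end{proof}

\section{Ladders and Cantor sets}\label{sec:ladders}

Throughout this section, $S$ is accepted by an NFA with $n$ states, and $K=k^n$.

A \emph{ladder} in $S$ is a pair $(a,g)$ of positive integers, with $a<K$ and $a+g\le2Ka$, such that for some integer $B\in[2,K]$ we have
\[
s_i:=a+g\rho_i\in S\quad\text{for all }i\ge0,\qquad\text{where }\rho_i=\frac{B^i-1}{B-1}.
\]
Its \emph{index} is $g/\gcd(a,g)$. Since $\rho_{i+1}=B\rho_i+1$, Lemma~\ref{lem:greedy} applies with $R=K$ to both $(\rho_i)_{i\ge1}$ and $(s_i)_{i\ge1}$. Note that $s_1<2K^2\le K^4$.

\begin{lemma}\label{lem:ladder}
\leavevmode
\begin{itemize}
\item[(a)] Suppose that $v$ is canonical, $|uv|\le n$, $1\le|\alpha|\le n$, and all words in $u\alpha^*v$ are accepted. Then $([uv],[u\alpha v]-[uv])$ is a ladder.
\item[(b)] If $(a,g)$ is a ladder and $t$ is an integer with $0\le t\le(K+1)^4$, then $\lambda(5Ka+gt)\le5K$.
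\end{itemize}
\end{lemma}

\begin{proof}
For (a), take $B=k^{|\alpha|}$. We have $[u\alpha^{i+1}v]-[u\alpha^iv]=B^ik^{|u|}([\alpha v]-[v])$ and
\[
[uv]<[u\alpha v]<k^{|u\alpha|}([v]+1)\le2K[uv].
\]
For (b), Lemma~\ref{lem:greedy} with $Y=1$ writes $t$ as a sum of at most $5K$ terms $\rho_i$. Pad the sum to exactly $5K$ terms with $\rho_0=0$, and replace each $\rho_i$ by $s_i$.
\end{proof}

The following proposition takes the place of \cite[Proposition 4.4]{BHS}, which uses $k^{11m+1}$ summands. That proof relies on a theorem of Cabrelli, Hare, and Molter \cite{CHM} on sums of real Cantor sets. We use the digit-by-digit analogue for integers, and we save summands by adding several shifted copies of the Cantor set.

\begin{proposition}\label{prop:syndetic}
Suppose that $S$ is non-sparse and has a ladder. Then for every integer $x\ge0$ there is a $\sigma$ with $\lambda(\sigma)\le12K$ and $0\le x-\sigma<K^4$.
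\end{proposition}

\begin{proof}
If $x<K^{12}$, apply Lemma~\ref{lem:greedy} to $(s_i)_{i\ge1}$ with $Y=K^4$ and $j=8$. So assume that $x\ge K^{12}$. Take $u,v,\alpha,\beta$ from Lemma~\ref{lem:loops}, and put
\[
p=|\alpha|,\qquad \ell=|\alpha\beta|\le3n-1,\qquad D=k^{|u|}\,\bigl|[\alpha\beta]-[\beta\alpha]\bigr|.
\]
Then $k^{|u|}\le D<K^4$. Let $L\ge0$ be the largest integer such that $Y=Dk^{L\ell}$ satisfies $K^5Y\le x$. Then $x<K^8Y$, and so $Y>K^4>s_1$.

For each integer $j$ with $0\le j<\ell/p$, the words in $u\alpha^j\{\alpha\beta,\beta\alpha\}^Lv$ are accepted. If $b_j$ is the least of their values, then these values are the numbers
\[
b_j+D\sum_{0\le i<L}\varepsilon_ik^{i\ell+jp},\qquad \varepsilon_i\in\{0,1\}.
\]
Let $p_j=\min(p,\ell-jp)$. In a sum of $k^{p_j}-1$ such numbers, the coefficients of the terms $Dk^{i\ell+jp}$ can be chosen freely in $[0,k^{p_j}-1]$. The blocks of positions $[i\ell+jp,\,i\ell+jp+p_j)$ partition $[0,L\ell)$. Hence, with $b=\sum_j(k^{p_j}-1)b_j$, every number
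\begin{equation}\label{eq:prog}
b+Dt,\qquad 0\le t<k^{L\ell},
\end{equation}
is a sum of $\sum_j(k^{p_j}-1)$ elements of $S$. By convexity, $k^{p_j}-1\le(p_j/n)(K-1)$. Since $\sum_jp_j=\ell$, there are fewer than $3K$ summands. Each has at most $|u|+L\ell+4n-2$ digits, so $b<3K\cdot K^4Y/k^2<K^5Y\le x$.

Lemma~\ref{lem:greedy} now gives a sum $\tau$ of at most $9K$ terms $s_i$ with $0\le x-b-\tau<Y$. Take $t=\lfloor(x-b-\tau)/D\rfloor$ in \eqref{eq:prog}, and put $\sigma=\tau+b+Dt$.
\end{proof}

\begin{proposition}\label{prop:normal}
Suppose that $S$ is non-sparse, that $\gcd(S)=1$, and that $(a,g)$ is a ladder in $S$ of index $I$.
\begin{itemize}
\item[(a)] Every integer $x\ge K^3$ lies in $\gen S$.
\item[(b)] Every $x\in\gen S$ has the form $\sigma+ja$ with $\lambda(\sigma)\le18K$ and $0\le j<I$.
\item[(c)] If $1\in S$, then $\lambda(x)\le20K$ for all $x\ge0$.
\end{itemize}
\end{proposition}

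\begin{proof}
By Lemmas~\ref{lem:gcd} and~\ref{lem:kneser}, every residue class modulo $a$ contains a sum of fewer than $a$ elements of $S$, each less than $K^2$. Adding copies of $a$ proves (a).

For (b), we first write $x=\sigma_1+y$ with $\lambda(\sigma_1)\le12K$, $y\in\gen S$, and $y<K^3+K^4$. If $x<K^3$, take $y=x$. Otherwise apply Proposition~\ref{prop:syndetic} to $x-K^3$ and use (a). Any $a$ integers have a nonempty subsum divisible by $a$. Removing such subsums from a representation of $y$, we obtain $y=\sigma_2+ia$ with $\lambda(\sigma_2)<a<K$ and $i\ge0$. If $i<5K$, we are done, with $j=0$. Otherwise write $i=5K+qI+j$ with $q\ge0$ and $0\le j<I$. Since $g$ divides $Ia$, we have $ia=(5Ka+gt)+ja$ for an integer $t$ with $0\le t\le y<(K+1)^4$. Now use Lemma~\ref{lem:ladder}(b).

For (c), Proposition~\ref{prop:syndetic} leaves a remainder less than $K^4$ after at most $12K$ summands. Lemma~\ref{lem:greedy} reduces it below $s_1\le2Ka$ with at most $5K$ more. What is left is a sum of fewer than $2K$ copies of $a$ and fewer than $K$ copies of $1$.
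\end{proof}

\section{Nondeterministic automata}\label{sec:nfa}

We continue to write $K=k^n$, and we put $G=k^{2n-1}$. Let $T$ be the set of nonnegative integers whose base-$k$ digits are all $0$ or $1$, and in which the positions of any two $1$'s differ by at least $n$. For a positive integer $a$ and a digit $c$, define
\[
S(a,c)=\{a+gt: t\in T\},\qquad\text{where } g=k^{n-1}(ka+c).
\]
If $a=[v]$ and $|v|=n-1$, then $S(a,c)$ is the set of values of the words in $v\{0,cv\}^*$.

The goal of this section is the following theorem.

\begin{theorem}\label{thm:nfa}
Let $S$ be a non-sparse set with $\gcd(S)=1$ that is accepted by an NFA with at most $n$ states.
\begin{itemize}
\item[(a)] Every $x\ge K^3$ lies in $\gen S$, and $\lambda(x)\le G+18K$ for all $x\in\gen S$. If $1\in S$, then $\lambda(x)\le20K$ for all $x\ge0$.
\item[(b)] Suppose that $n\ge3$ and $k^{n-1}\ge60$. Then every $x\ge M_k(n)$ lies in $\gen S$, and $\lambda(x)\le N_k(n)$ for all $x\in\gen S$.
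\item[(c)] Suppose that $n=2$ and $k\ge60$. Then $\lambda(x)\le N_k(2)$ for all $x\ge k^8$.
\end{itemize}
In {\rm(b)} and {\rm(c)}, the bound on $\lambda(x)$ is strict unless $S=S(k^{n-1}-1,c_n)$.
\end{theorem}

\begin{remark}
Reversing an NFA does not change its number of states. So Theorem~\ref{thm:nfa} also applies to automata that read the most significant digit first.
\end{remark}

The proof rests on three lemmas. The first says that there is a ladder of small index unless the automaton is essentially one cycle.

\begin{lemma}\label{lem:structure}
Let $S$ be an infinite set accepted by an NFA with $n$ states. Then at least one of the following holds.
\begin{itemize}
\item[(i)] There is a ladder in $S$ of index at most $\max(K,k^{2n-2})$.
\item[(ii)] We have $n\ge2$, and there are nonempty sets of digits $E_0,\ldots,E_{n-1}$ and a set $Z\subseteq\{0\}$ with the following property. The language $V=E_0\cdots E_{n-2}$ contains a canonical word, and the accepted canonical words are exactly the canonical words in $V(Z\cup E_{n-1}V)^*$.
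\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that a canonical word $w$ of length $n$ is accepted. Its path repeats a state, so $w=u\alpha v$, where $\alpha$ is a loop at that state. If $v$ is nonempty, Lemma~\ref{lem:ladder}(a) gives a ladder with $g<K$. If $v$ is empty, the same lemma applied to $u\alpha^*\alpha$ gives the ladder
\[
a=[u]+k^{|u|}[\alpha],\qquad g=K[\alpha].
\]
When $|u|\ge2$ we have $g<k^{2n-2}$, and when $[u]=0$ the index is at most $K$. In the remaining case $u$ is a single nonzero digit. Then all words in $u\alpha^*$ are canonical and accepted, so $([u],k[\alpha])$ is a ladder, and its index is less than $K$. Thus (i) holds.

Now suppose that no element of $S$ has exactly $n$ digits. Let $w$ be a shortest accepted canonical word of length greater than $n$. The first repeated state on its path gives $w=u\alpha v$, where $\alpha$ labels a simple cycle and $|u\alpha|\le n$. The word $uv$ is canonical and accepted, so $1\le|uv|\le n-1$. If $|w|\le2n-2$, then (i) holds by Lemma~\ref{lem:ladder}(a). Otherwise $|\alpha|=n$, $u$ is empty, $|v|=n-1$, and no element of $S$ has between $n$ and $2n-2$ digits. Every state lies on the cycle labeled $\alpha$, so every accepted canonical word can be lengthened by $n$ digits. It follows that
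\begin{equation}\label{eq:lengths}
\text{every accepted canonical word of length at most $2n-2$ has length $n-1$.}
\end{equation}

Let $q_0,\ldots,q_{n-1}$ be an accepting path for $v$. By \eqref{eq:lengths}, none of $q_0,\ldots,q_{n-2}$ has a loop of length less than $n$. So $q_0,\ldots,q_{n-1}$ are distinct, and they are all the states. For the same reason, a transition $q_i\to q_j$ with $j\le i$ must be $q_{n-1}\to q_0$ or $q_{n-1}\to q_{n-1}$. The former exists, since $q_0$ lies on a cycle. Consequently there is no transition $q_i\to q_j$ with $j\ge i+2$, as it would give a short loop at $q_0$.

We use \eqref{eq:lengths} three more times. A transition $q_{n-1}\to q_{n-1}$ must have label $0$, or a canonical word of length $n$ would be accepted. No $q_i$ with $i\geq1$ is initial, or a canonical word of length $n-1-i$ (length $n$, if $i=n-1$) would be accepted. No transition with a nonzero label enters a final state $q_j$ with $j\le n-2$, or a canonical word of length $j$ (length $n$, if $j=0$) would be accepted. So (ii) holds, where $E_i$ is the set of labels from $q_i$ to $q_{i+1\bmod n}$ and $Z$ is the set of labels from $q_{n-1}$ to itself.
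\end{proof}

Next we compute the order of $S(a,c)$. The lower bound uses the familiar fact that a congruence can determine the number of summands; see \cite{Sha} for another automatic instance.

\begin{lemma}\label{lem:special}
Let $n\ge2$ and $S=S(a,c)$, and suppose that $g=k^{n-1}(ka+c)$ is coprime to $a$. Then $\lambda(x)\le g+(k-1)n-1$ for all $x\in\gen S$, with equality for infinitely many $x$.
\end{lemma}

\begin{proof}
Put $h=(k-1)n$. Every nonnegative integer is a sum of exactly $h$ elements of $T$: use $k-1$ of them for the digits in each class of positions modulo $n$. Since $0\in T$, for $j\ge h$ the sums of exactly $j$ elements of $S$ are all the numbers $ja+gt$ with $t\ge0$. If $j\geq g+h$, the identity $ja+gt=(j-g)a+g(t+a)$ therefore shortens any sum of $j$ elements. This proves the upper bound.

Let $x=(h-1)a+g(k^{nL}-1)$, with $L$ so large that $x\in\gen S$. Every element of $S$ is congruent to $a$ modulo $g$, so $\lambda(x)\equiv h-1\pmod g$. As $h-1<k^n\le g$, it suffices to rule out $\lambda(x)=h-1$. In that case $k^{nL}-1$ would be a sum of $h-1$ elements of $T$, each with digit sum at most $L$. But the digit sum is subadditive, and $k^{nL}-1$ has digit sum $hL$.
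\end{proof}

The third lemma bounds the Frobenius number.

\begin{lemma}\label{lem:frob}
Let $S$ be accepted by an NFA with $n\ge2$ states, and suppose that $\gcd(S)=1$. Then every integer $x\ge\max(2K^3/3,\,M_k(n))$ lies in $\gen S$.
\end{lemma}

\begin{proof}
Let $a=\min S<K$. Let $P\subseteq\Zee/a\Zee$ consist of $0$ and the residues of the elements of $S$ less than $K^2$. It generates $\Zee/a\Zee$, by Lemma~\ref{lem:gcd}(b). If $a\le K/2$ or $|P|\ge3$, then by Lemma~\ref{lem:kneser} every class modulo $a$ contains an element of $\gen S$ less than $2K^3/3$, and we are done.

So assume that $a>K/2$ and $|P|=2$. The least $s\in S$ not divisible by $a$ is then less than $K^2$ and coprime to $a$. By Sylvester's theorem, every $x\ge(a-1)(s-1)$ lies in $\gen S$, so we may assume that $s>K^2/2$. Now $a$ has $n$ digits and $s$ has $2n$ digits. All elements with fewer than $2n$ digits are multiples of $a$, and $a$ is the only element with at most $n$ digits.

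Write $a=[vc]$, where $|v|=n-1$ and $c$ is a nonzero digit, and let $q_0,\ldots,q_n$ be an accepting path for $vc$. By the minimality of $a$, the states $q_0,\ldots,q_{n-1}$ are distinct, so they are all the states. The state $q_j$, for $j<n$, is reached by a word of length $j$, and a canonical word of length $n-j$ is accepted from it.

Let $p_0,\ldots,p_{2n}$ be an accepting path for the canonical word of $s$. The number $s$ is not an integer combination of elements with fewer digits. So Lemma~\ref{lem:gcd}(a), applied after $n-1$ digits and after $n$ digits, forces $p_{n-1}=q_{n-1}$ and $p_n=q_0$. Hence the first $n-1$ digits of $s$ followed by $c$ form an accepted canonical word of length $n$, and so do the last $n$ digits of $s$. Both words must equal $vc$. Thus $s=[vbvc]$, where $b$ labels a transition $q_{n-1}\to q_0$. As $s\equiv(b-c)k^{n-1}\pmod a$, we have
\[
b\ne c\qquad\text{and}\qquad\gcd(a,k(b-c))=1.
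\]

Let $q_n=q_f$ with $f<n$, and let $w$ be the suffix of $vc$ of length $n-f$. Then $[vcw]=a+K[w]$ lies in $S$. If $f>0$, this number has fewer than $2n$ digits, so $a$ divides $[w]$, although $0<[w]<a$. Therefore $f=0$, the state $q_0$ is final, and $vb$ is accepted. Since $b\neq c$, the word $vb$ cannot be canonical. So $b=0$, and we conclude that
\[
s=Ka+[v]\qquad\text{and}\qquad\gcd(a,kc)=1.
\]

If $c=k-1$, then $a\le A_n$ by the definition of $A_n$. If $c<k-1$, then $a<(k-1)k^{n-1}<A_n$. When $a=A_n$ we have $s=A_n'$, and when $a<A_n$ we have $s<K(a+1)\le KA_n<A'_n$. In all cases $(a-1)(s-1)\le M_k(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nfa}]
By adding isolated states, we may assume that there are exactly $n$. In case (i) of Lemma~\ref{lem:structure} there is a ladder of index at most $G$. In case (ii), fix a canonical $v\in V$ and a digit $c\in E_{n-1}$. The words in $(vc)^*v$ give the ladder
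\begin{equation}\label{eq:ladder}
a=[v]<k^{n-1},\qquad g=[vcv]-[v]=k^{n-1}(ka+c)<G.
\end{equation}
So (a) follows from Proposition~\ref{prop:normal}.

From now on, assume that $k^{n-1}\ge60$; that is, $G\ge60K$. By \eqref{eq:size} we have $M_k(n)\ge(59/60)^2K^3$, so the first assertion of (b) follows from Lemma~\ref{lem:frob}. Also by \eqref{eq:size},
\[
\tfrac23G+19K\le G-K<N_k(n).
\]
If some ladder has index at most $2G/3$, then Proposition~\ref{prop:normal} finishes the proof. So we may assume that we are in case (ii), and that the ladder \eqref{eq:ladder} has index greater than $2G/3$. Then $g>2G/3$ and $\gcd(a,g)=1$. In particular, $a$ is coprime to $k$ and to $c$.

\smallskip
\emph{Case 1: every $E_i$ has one element.} As $S$ is non-sparse, $Z=\{0\}$, and so $S=S(a,c)$. If $a=k^{n-1}-1$, then $c\le c_n$. If $a<k^{n-1}-1$, then $ka+c<k^n-k$. Hence $g\le k^{n-1}(k^n-k+c_n)$, with equality only for $(a,c)=(k^{n-1}-1,c_n)$. The result follows from Lemma~\ref{lem:special}.

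\smallskip
\emph{Case 2: some $E_i$ has at least two elements, and $n\ge3$.} Let $s=[vcv]=a+g$. Changing the digit of $s$ in position $i$ to another digit of $E_i$ gives an element $s'\in S$, and $k^{2n-2}\le s,s'<G$. Since $a\ge k^{n-2}\ge k$ and $a$ is coprime to $k$, we have $a\ge k+1\ge3$ and $s'\not\equiv s\pmod a$. As $s$ is a unit modulo $a$, we can write $s'\equiv rs\pmod a$ with $2\le r\le a$. Let $a=qr+r'$ with $q\ge1$ and $0\le r'<r$. Then
\[
qs'+r's=\mu a
\]
for an integer $\mu$. The left side has $\nu=q+r'$ terms. From $r'-1\le q(r-2)$ we get $\nu\le(a+1)/2\le2a/3$. Therefore
\[
\nu k^{n-1}\le\frac{\nu k^{2n-2}}a\le\mu\le\frac{\nu G}a\le\frac{2G}3.
\]
For $0\le j<g$, we replace $\mu$ copies of $a$ by these $\nu$ terms as often as possible, and find that
\[
\lambda(ja)\le\frac{j\nu}\mu+\mu\le K+\frac{2G}3.
\]
Proposition~\ref{prop:normal}(b) now gives $\lambda(x)\le2G/3+19K<N_k(n)$ for all $x\in\gen S$.

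\smallskip
\emph{Case 3: some $E_i$ has at least two elements, and $n=2$.} Here $a$ is a single digit. From $2k^3/3<g=k(ka+c)$ we get $a\ge k/2$, and then $c\ge1$ because $\gcd(a,c)=1$. The word $acaca$ has value $a+g(1+k^2)$. Changing its digit in position $1$ or $2$ gives an element $s'<k^5$ of $S$. The change in value is a nonzero multiple of $k$, of absolute value at most $k^2a<g$. So $s'\not\equiv a\pmod g$, while $s'\equiv a\not\equiv0\pmod k$. Thus $0,a,s'$ are distinct modulo $g$. By Lemma~\ref{lem:kneser}, every class modulo $g$ contains a $\tau$ with $\lambda(\tau)<2G/3$ and $\tau<2k^8/3=2K^4/3$.

Let $x\ge k^8=K^4$. By Proposition~\ref{prop:syndetic}, we have $x=\sigma+y$ with $\lambda(\sigma)\le12K$ and $K^4\le y<2K^4$. Choose $\tau$ as above with $\tau\equiv y-5Ka\pmod g$. Since $5Ka<K^4/3$, we have $y=\tau+5Ka+gt$ with $0\le t\le K^4$. By Lemma~\ref{lem:ladder}(b), $\lambda(x)\le2G/3+17K<N_k(2)$.
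\end{proof}

\section{The main results}\label{sec:main}

Call a state \emph{useful} if it lies on an accepting path of some canonical word. Deleting the other states from a DFA leaves an NFA that accepts the same set. So Theorem~\ref{thm:nfa} applies to a DFA with at most $m$ states, with $n=m-1$, unless it has $m$ useful states. We now show that far fewer summands are needed in that case.

\begin{proposition}\label{prop:useful}
Let $S$ be accepted by a DFA with $m\ge3$ states, all of them useful, and suppose that $\gcd(S)=1$. Then $\lambda(x)\le16mk^{m-1}$ for all $x\ge(2m-1)k^{2m}$. If $1\in S$, then $\lambda(x)\le20k^{m-1}$ for all $x\ge0$.
\end{proposition}

In such a DFA, some canonical word is accepted from every state. Indeed, the digit $1$ leads to a useful state, and either that state is final or a canonical word is accepted from it. We first use this to bound the gaps in $S$.

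\begin{lemma}\label{lem:ratio}
Under the hypotheses of Proposition~\ref{prop:useful}, for every $s\in S$ there is an $s'\in S$ with $s<s'\le4k^{m-1}s$.
\end{lemma}

\begin{proof}
Write $s=[wc]$ with $c$ a nonzero digit, so that $s\ge ck^{|w|}$. Let $r$ be the state reached by $w$. If $r$ has a loop $\alpha$ of length less than $m$, take $s'=[w\alpha c]<(c+1)k^{|w|+m-1}$. So assume that it has none. Let $z$ be a shortest canonical word of length at least $2$ that is accepted from $r$. Put $\ell=|z|$, and let $r,r_1,\ldots,r_\ell$ be its path. By minimality, $r_1,\ldots,r_{\ell-1}$ are distinct.

Suppose that some digit leads from $r$ to a state $r'\ne r_1$. By minimality again, the states $r',r_1,\ldots,r_{\ell-1}$ are distinct, so $\ell\le m$. None of them equals $r$, since $r$ has no loop of length less than $m$. Hence $\ell\le m-1$, and we take $s'=[wz]<k^{|w|+m-1}$.

Otherwise all digits lead from $r$ to the same state, which is final. If $c<k-1$, take $s'=s+k^{|w|}$. If $c=k-1$, then $s\ge k^{|w|+1}/2$, so it is enough to find a longer element $s'<2k^{|w|+m}$. For $\ell\le m$, take $s'=[wz]$. For $\ell=m+1$, the state $r$ is among $r_1,\ldots,r_m$. It then has a loop $\alpha$ of length $m$, and we take $s'=[w\alpha1]$.
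\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:useful}]
Put $R=4k^{m-1}-1$. By Lemma~\ref{lem:ratio}, Lemma~\ref{lem:greedy} applies to the sequence of all elements of $S$.

Let $x\ge(2m-1)k^{2m}$, and let $L\ge m$ be the largest integer with $(2m-1)k^{L+m}\le x$. Let $s$ be the largest element of $S$ with $s\le k^L$; it exists because $\min S<k^m$. Then $k^L<(R+1)s$. Also $(2m-1)k^{m+1}\le(R+1)^2$, since $m\ge3$. So $x\le(R+1)^3s$, and Lemma~\ref{lem:greedy} shows that
\begin{equation}\label{eq:approx}
\text{every integer in $[0,x]$ has the form $\sigma+z$ with $\lambda(\sigma)\le4R$ and $0\le z<s$.}
\end{equation}

Write $0,1,\ldots,s-1$ as words of length $L$. At least $s/m$ of these words lead to the same state. Append to them a fixed canonical word of length at most $m$ that is accepted from this state. We obtain a set $X\subseteq S$ with $|X|\ge s/m$, whose largest element $b$ satisfies $b<k^{L+m}$ and $b-\min X<s$. The residues of the numbers $b-\xi$, for $\xi\in X$, generate a subgroup $d\Zee/s\Zee$, where $d\mid s$ and $d\le m$. Put $h=\lceil2m/d\rceil-1$. Since $2m/d+d\le2m+1$, we have $h+d\le2m$.

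Let $y\ge0$ be a multiple of $d$. By Lemma~\ref{lem:kneser}, there are $\xi_1,\ldots,\xi_h\in X$ such that $y+\sum(b-\xi_i)$ is a multiple of $s$, and this multiple lies in $[0,y+hs)$. Hence
\begin{equation}\label{eq:cluster}
\lambda(hb+y)<2h+y/s.
\end{equation}

By Lemmas~\ref{lem:gcd} and~\ref{lem:kneser}, there is a sum $\tau\equiv x-hb\pmod d$ of at most $d-1$ elements of $S$, each less than $k^{2m}$. Then $hb+\tau\le(h+d-1)k^{L+m}\le x$. Applying \eqref{eq:approx} to $(x-hb-\tau)/d$, we get $x=\tau+d\sigma+(hb+dz)$. By \eqref{eq:cluster},
\[
\lambda(x)\le d+4dR+2h+d\le4m(R+1)=16mk^{m-1}.
\]

Now suppose that $1\in S$. We apply \eqref{eq:approx} to $x-hb$ instead, and subtract fewer than $d$ copies of $1$ to make $z$ divisible by $d$. Then \eqref{eq:cluster} gives $\lambda(x)\le4R+d+2h\le4R+4m\le20k^{m-1}$. Finally, if $x<(2m-1)k^{2m}$, then $x\le(R+1)^3$, and Lemma~\ref{lem:greedy} with $Y=1$ gives $\lambda(x)\le4R$.
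\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $n=m-1\ge3$, so that $k^{n-1}\ge20m\ge60$. If the DFA has at most $n$ useful states, apply Theorem~\ref{thm:nfa}(b). Otherwise apply Proposition~\ref{prop:useful}. By \eqref{eq:size}, its number of summands satisfies
\begin{equation}\label{eq:few}
16mk^{m-1}\le\tfrac45k^{2m-3}<k^{2m-3}-k^{m-1}<N.
\end{equation}
To compare the thresholds, note that $k^{m-3}\ge2m$. This follows from the hypothesis if $k\le10$, and from $m\ge4$ if $k>10$. By \eqref{eq:size} again,
\[
M\ge k^{2m}\cdot k^{m-3}(1-k^{2-m})^2\ge k^{2m}(k^{m-3}-2/k)\ge(2m-1)k^{2m}.
\]
This proves that $\lambda(x)\le N$ for all $x\ge M$, and that the inequality is strict unless $S=S(k^{n-1}-1,c_n)$. Assertions (1) and (2) now follow from Examples~\ref{ex:N} and~\ref{ex:M} below.
\end{proof}

\begin{remark}\label{rem:three}
Let $m=3$ and $k\ge60$. Then \eqref{eq:few} still holds. By Theorem~\ref{thm:nfa}(c) and Proposition~\ref{prop:useful}, every $x\ge k^8$ is a sum of at most $N_k(2)$ elements of $S$, and assertion (1) of Theorem~\ref{thm:exact} remains true.
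\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Combine Theorem~\ref{thm:nfa}(a), for $n=m-1$, with Proposition~\ref{prop:useful}. For $m\ge3$, both $k^{2m-3}+18k^{m-1}$ and $16mk^{m-1}$ are at most $24k^{2m-3}$, and $(2m-1)k^{2m}\le5k^{3m-3}$. This gives the upper bounds. By \eqref{eq:size} we have $N_k(m-1)\ge k^{2m-3}/2$ and $M_k(m-1)\ge k^{3m-3}/4$. So optimality follows from the three examples below.
\end{proof}

\section{Examples}\label{sec:exam}

Here $k\ge2$ and $m\ge3$ are arbitrary, and $n=m-1$. In the first two examples the DFA has states $q_0,\ldots,q_{n-1}$ and a dead state. It starts at $q_0$, a word $v$ of length $n-1$ labels the path $q_0\to q_1\to\cdots\to q_{n-1}$, and all transitions not mentioned go to the dead state.

\begin{example}\label{ex:N}
Let $v$ consist of $n-1$ copies of the digit $k-1$, and let $q_{n-1}$ be the only final state. From $q_{n-1}$, the digit $0$ leads to $q_{n-1}$ and the digit $c_n$ leads to $q_0$. This DFA accepts $S=S(k^{n-1}-1,c_n)$. The set is non-sparse, since $T$ has at least $2^L$ elements less than $k^{nL}$. Its gcd is $1$ by the choice of $c_n$. By Lemma~\ref{lem:special}, infinitely many integers need exactly $N_k(n)$ summands.

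For $k=2$ and $m=4$ we get $S=\{3,31,59,115,227,255,\ldots\}$. All its elements are congruent to $3$ modulo $28$, and its least order as an asymptotic basis is $30$.
\end{example}

\begin{example}\label{ex:M}
The most significant digit of $A_n$ is $k-1$; let $v$ consist of its other $n-1$ digits. Let $q_0$ be the only final state, and let both $0$ and $k-1$ lead from $q_{n-1}$ to $q_0$. The accepted set $S$ has $2^{L-1}$ elements with $nL$ digits, so it is non-sparse. Its three smallest elements are $A_n$, $A'_n$, and $(k^n+1)A_n$. The first two are coprime, because $A_n$ is coprime to $k(k-1)$, and the third is a multiple of the first. All other elements are at least $k^{2n}A_n>M_k(n)$. By Sylvester's theorem, $M_k(n)-1\notin\gen S$.

For $k=2$ and $m=4$ we get $S=\{7,59,63,475,\ldots\}$, and $347$ is not a sum of elements of $S$.
\end{example}

\begin{example}
This is a variant of the example in \cite[Remark 4.3]{BHS}. Let $S$ consist of the positive integers whose number of digits is congruent to $1$ modulo $m$. It is non-sparse, contains $1$, and is accepted by a DFA with $m$ states. Its elements less than $k^m$ are $1,\ldots,k-1$. So $k^m-1$ needs $(k^m-1)/(k-1)>k^{m-1}$ summands.
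\end{example}

\begin{remark}\label{rem:conv}
One may prefer to require that a DFA reject all non-canonical words, or that appending zeros to a word never change whether it is accepted. Either requirement shrinks the class of $m$-state sets, so all our upper bounds remain valid. Under either one, the sets in Examples~\ref{ex:N} and~\ref{ex:M} need at most two more states. So for fixed $k$, the optimal $N$ and $M$ are still $\Theta(k^{2m})$ and $\Theta(k^{3m})$. The DFA of Example~\ref{ex:N} already meets the second requirement, so under that convention the exact value of $N$ is unchanged.
\end{remark}

\end{document}
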